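# Canard cycles in stiction: periodic orbits of a friction oscillator by shooting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bossolini, Brøns and Kristiansen showed that a regularized stiction oscillator has a unique periodic orbit with a canard segment whenever a return mechanism is transversal to the singular canard. The orbit is a saddle, with one exponentially small and one exponentially large Floquet multiplier. We give an elementary proof of this result, without slow manifolds, invariant foliations, normal forms or blowup. The intermediate value theorem produces the canards. A scalar Riccati equation, solved in both time directions from the instant when the orbit crosses the fold, makes the variational equation triangular. The periodic orbit is then the fixed point of a planar contraction, and its multipliers follow from a trace and a determinant. The regularization function only has to be $C^1$. We also verify the transversality analytically for a range of parameters.

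## 1. Introduction

A body resting on a rough surface is harder to set in motion than to keep in motion [10]. The stiction law models this with a static friction threshold that exceeds the dynamic friction force. Bossolini, Brøns and Kristiansen [2], see also [3], studied a periodically forced oscillator obeying this law [11]. After regularizing the law they found canards, along which the mass keeps sticking although the threshold has been reached.

Their main result on periodic motion is Proposition 6.5 in the arXiv version of [2]. It assumes that the orbits leaving the singular canard return transversally to it. It concludes that there is a unique periodic orbit with a canard segment, that this orbit tends to the singular canard, and that it is a saddle with Floquet multipliers $\{1,\mathcal O(e^{-c_1/\varepsilon}),\mathcal O(e^{c_2/\varepsilon})\}$.

The argument in [2] is brief because it rests on three substantial theories: Fenichel's slow manifolds and their foliations [6], the blowup analysis of folded saddles [13], and that of regular folds [14]. Kristiansen [7] later treated slowly varying forcing, also by blowup. In a different setting, Pokrovskii, Rachinskii, Sobolev and Zhezherun [9] obtained periodic canards by topological degree. A degree argument by itself gives neither uniqueness nor multipliers.

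This paper proves the whole result using only basic facts on differential equations and the implicit function and contraction theorems. The three theories are replaced by two lemmas on scalar differential inequalities and one linear change of variables. The key observation is that a solution on its way to slipping crosses the fold only once. The fast direction is therefore attracting before one instant and repelling after it, and a Riccati equation started at that instant is damped in *both* time directions. No local analysis of the folded saddle is then needed.

The separate tools are classical. Finding canards by continuity goes back to Benoît, Callot, Diener and Diener [1]. The Riccati decoupling of linear slow-fast systems is associated with Chang [4], and is normally used away from turning points. Prescribing the expanding coordinate at the end of an orbit segment is Shilnikov's method [12], which is applied to canard cycles in [8]. The exponents that appear are the usual slow divergence integrals [5].

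Section 2 recalls the model, and Section 3 describes its singular limit and the hypothesis on the return. Section 4 follows solutions from stick to slip. Section 5 proves the main result, Proposition 5.1, and then shows how to check its hypothesis in the discontinuous model. Section 6 discusses the scope of the method.

## 2. Model

The regularized oscillator of [2] is

$$
x'=y,\qquad y'=-\xi-\mu_d\,\phi(y/\varepsilon),\qquad \theta'=1,\qquad \xi:=\gamma^2x+\sin\theta, \tag{2.1}
$$

with $\theta\in\mathbb R/2\pi\mathbb Z$. The parameters $\gamma>0$ and $\mu_s>\mu_d>0$ are fixed, and $0<\varepsilon\ll1$. The function $f:=\mu_d\phi$ is odd and $C^1$, and for some $0<\delta<1$ it satisfies

$$
f'>0\ \text{ on }(0,\delta),\qquad f(\delta)=\mu_s,\qquad f'<0\ \text{ on }(\delta,1),\qquad f=\mu_d\ \text{ on }[1,\infty).
$$

In particular $|f|\le\mu_s$. The further assumption $\phi''(\delta)<0$ of [2] will not be used.

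In the discontinuous model, which corresponds to $\varepsilon=0$, the mass *slips* according to $y'=-\xi-\mu_d\operatorname{sign}y$ when $y\ne0$. It *sticks*, with $x$ constant, while $y=0$ and $|\xi|<\mu_s$.

Lift $\theta$ to the real line, identify it with the time $t$, and put $p:=\gamma^2x$ and $v:=-y/\varepsilon$. Then (2.1) becomes

$$
p'=-\varepsilon\gamma^2v,\qquad \varepsilon v'=q:=\xi-f(v),\qquad \xi=p+\sin t. \tag{2.2}
$$

As long as $|v|\le1$, the variable $p$ changes by $\mathcal O(\varepsilon)$ in bounded time. System (2.2) has the symmetry

$$
S(p,v,t)=(-p,-v,t+\pi),
$$

and $S^2$ is the shift by one forcing period.

## 3. Geometric analysis of the singular limit

The critical manifold $\{q=0\}$ contains the attracting sheet $C_a$, where $|v|<\delta$, and the repelling sheet $C_r^-$, where $\delta<v<1$. The reduced flow keeps $p$ constant, and the fast fibers are parallel to the $v$-axis. Set

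$$
p_*:=\mu_s-1,\qquad \xi_*(t):=p_*+\sin t .
$$

Let $I\subset(-3\pi/2,5\pi/2)$ be the largest open interval around $\pi/2$ on which $\xi_*>-\mu_s$ for $t\le\pi/2$ and $\xi_*>\mu_d$ for $t\ge\pi/2$. On $I$ one has $\xi_*\le\mu_s$, with equality only at $\pi/2$. The *singular vrai canard* is the curve

$$
\Upsilon^v=\{(p_*,v_*(t),t)\mid t\in I\},\qquad f(v_*(t))=\xi_*(t),
$$

which lies on $C_a$ for $t<\pi/2$ and on $C_r^-$ for $t>\pi/2$.

Let $\Sigma_{\rm out}$ be the plane $v=1$, with coordinates $(p,s)$, where $s$ is the time. The fast fibers based on $\Upsilon^v\cap C_r^-$ meet it in the line

$$
L_{\rm out,0}=\{(p_*,s)\mid s\in I,\ s>\pi/2\}.
$$

The choice of the level $v=1$ is no restriction. Along a compact piece of fast fiber on which $q\neq0$, one may write

$$
\frac{dp}{dv}=-\frac{\varepsilon^2\gamma^2v}{q},\qquad \frac{dt}{dv}=\frac{\varepsilon}{q}. \tag{3.1}
$$

Hence the transition between two levels of $v$ tends to the identity in $C^1$.

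**Definition 3.1.** A *smooth return mechanism* at $(p_*,s_*)\in L_{\rm out,0}$ is a map $R$, from a neighbourhood of this point in $\Sigma_{\rm out}$ into $\{|v|<\delta\}$, that is the $C^1$ limit as $\varepsilon\to0$ of maps $R_\varepsilon$ of the following form. Each $R_\varepsilon$ moves points forward along their orbits of (2.2) and then applies $S^{-n}$, for a fixed integer $n\ge1$.

This spells out the property of the return that is used in [2], namely that it perturbs regularly. Proposition 5.3 derives it from conditions at $\varepsilon=0$ alone. For even $n$ the orbits return to the same canard, and for odd $n$ they return to its symmetric image.

Let $\rho(p,s)$ be the $p$-component of $R$. In [2] the map $R$ takes values in a section $\Sigma_{\rm in}$ and sends $L_{\rm out,0}$ to a curve in $C_a$. Within $C_a$ the canard is a piece of the level set $p=p_*$. The assumption that the curve $s\mapsto R(p_*,s)$ crosses $\Upsilon^v$ transversally at $s=s_*$ therefore gives

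$$
R(p_*,s_*)=(p_*,v_{\rm in},t_{\rm in}),\qquad t_{\rm in}\in I,\quad t_{\rm in}<\pi/2,\qquad \partial_s\rho(p_*,s_*)\ne0. \tag{3.2}
$$

Only (3.2) is used below, so the choice of $\Sigma_{\rm in}$ plays no role.

## 4. Forward solutions of the regularized system

This section follows solutions from a point $z=(p_0,v_0,t_0)$ with $|v_0|<\delta$ until they reach $\Sigma_{\rm out}$. The first lemma prepares the shooting argument. Fix $s_+\in I$ with $s_+>\pi/2$. Let $T(z)$ be the first time at which $v=1$, or $s_+$ if this has not happened earlier.

**Lemma 4.1.** *Let $|v_{\rm in}|<\delta$, $t_{\rm in}\in I$ and $t_{\rm in}<\pi/2$. The point $(p_*,v_{\rm in},t_{\rm in})$ has a compact neighbourhood $U$ such that, for small $\varepsilon$, the function $T$ is continuous on $U$ and solutions from $U$ satisfy $v>-\delta$ up to time $T$. For each $\eta>0$, all sufficiently small $\varepsilon$ and all $z\in U$,*

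$$
T(z)=s_+\ \text{ if }\ p_0\le p_*-\eta,\qquad T(z)<\pi/2\ \text{ if }\ p_0\ge p_*+\eta .
$$

*Proof.* Choose $t'\in(t_{\rm in},\pi/2)$ with $\xi_*>\mu_d$ on $[t',s_+]$, and take $U$ inside $\{|v_0|<\delta,\ t_0\in I,\ t_0<t'\}$. While $|v|\le1$ one has $\xi=\xi_*+p_0-p_*+\mathcal O(\varepsilon)$. For small $U$ and $\varepsilon$ it follows, up to time $T$, that

- $\xi>-\mu_s$, so $v$ cannot reach $-\delta$;
- $\xi<\mu_s$ for $t\le t'$, so $v$ cannot reach $\delta$ before $t'$;
- $\xi>\mu_d$ for $t\ge t'$, so $v'>0$ when $v$ reaches $1$.

The first arrival at $v=1$ is thus transversal, and $T$ is continuous.

If $p_0\le p_*-\eta$, then $\xi<\mu_s$ throughout, and $v$ stays below $\delta$. If $p_0\ge p_*+\eta$ and $T\geq\pi/2$, then $\varepsilon v'\ge\xi-\mu_s\ge\eta/2$ on an interval ending at $\pi/2$ whose length is independent of $\varepsilon$. This contradicts $|v|\le1$. ∎

**Definition 4.2.** A *passage* is a solution of (2.2) that starts at $z=(p_0,v_0,t_0)$, satisfies $-\delta<v<1$ on $[t_0,t_1)$, and ends at $(p_1,1,t_1)$.

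Consider a sequence of passages with $\varepsilon\to0$, $z\to(\bar p,\bar v_0,\bar t_0)$ and $t_1\to\bar t_1$, where $|\bar v_0|<\delta$. Suppose that for some $t_*\in(\bar t_0,\bar t_1]$ the function $\bar\xi(t):=\bar p+\sin t$ satisfies

$$
|\bar\xi|<\mu_s\ \text{ on }[\bar t_0,t_*),\qquad \bar\xi(t_*)=\mu_s,\qquad \mu_d<\bar\xi<\mu_s\ \text{ on }(t_*,\bar t_1].
$$

The sequence is of *canard type* if $t_*=\pi/2<\bar t_1$. It is of *jump type* if $t_*=\bar t_1$ and $\cos t_*>0$.

The jump type is the ordinary slip onset, and it is needed only in Section 5.1. For either type, let $\bar v(t)$ be the solution of $f(\bar v)=\bar\xi(t)$ that lies in $(-\delta,\delta]$ for $t\le t_*$ and in $(\delta,1)$ for $t>t_*$. It is continuous. For the canard type, $\bar p=p_*$ and $\bar v=v_*$.

**Lemma 4.3.** *Along a sequence of either type, for small $\varepsilon$, there are times $t_\delta\to t_*$ such that $v\le\delta$ on $[t_0,t_\delta]$ and $v\ge\delta$ on $[t_\delta,t_1]$. Moreover $v\to\bar v$ locally uniformly on $(\bar t_0,\bar t_1)$.*

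*Proof.* Let $t_\delta\le t_\delta'$ be the first and the last time at which $v=\delta$. At both times $v'\ge0$, that is, $\xi\ge\mu_s$. Since $\xi-\bar\xi\to0$ uniformly, both times tend to $t_*$.

For the jump type, $\xi$ is increasing on $[t_\delta,t_\delta']$, because $\xi'=\cos t+\mathcal O(\varepsilon)$. For the canard type it is concave there, because

$$
\xi''=-\sin t+\gamma^2(f(v)-\xi)\le-\sin t+\gamma^2(\mu_s-\xi)=-1+o(1).
$$

In both cases $\xi\ge\mu_s$, and hence $v'\ge0$, on the whole interval. So $v=\delta$ on it, which proves the first claim.

Now fix $r\in(\bar t_0,\bar t_1)$ and $\eta>0$. For $t$ near $r$ and small $\varepsilon$, the value $v(t)$ lies in $[-\delta,\delta]$ if $r<t_*$, in $[-\delta,1]$ if $r=t_*$, and in $[\delta,1]$ if $r>t_*$. In each case $\bar v(r)$ is the only solution of $f(v)=\bar\xi(r)$ in that interval. Hence there are $c,\nu>0$ such that, for small $\varepsilon$,

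$$
\varepsilon|v'(t)|\ge c\qquad\text{whenever }\ |t-r|\le2\nu\ \text{ and }\ |v(t)-\bar v(r)|\ge\eta .
$$

Suppose that $|v(t)-\bar v(r)|\ge\eta$ at some time with $|t-r|\le\nu$. Follow the solution in the time direction in which this distance grows. The distance keeps growing at a rate of at least $c/\varepsilon$ for a time $\nu$, which contradicts $|v|\le1$. Since $\bar v$ is continuous, the second claim follows. ∎

The contraction and expansion along a passage are measured by

$$
A(t):=\frac1\varepsilon\int_{t_0}^tf'(v(r))\,dr,\qquad c_1:=\int_{\bar t_0}^{t_*}f'(\bar v)\,dt,\qquad c_2:=-\int_{t_*}^{\bar t_1}f'(\bar v)\,dt .
$$

The function $f'(\bar v)$ has only finitely many zeros. Thus $c_1>0$, and $c_2>0$ for the canard type. By Lemma 4.3, $A$ is nondecreasing before $t_\delta$ and nonincreasing after it. Bounded convergence gives

$$
\varepsilon A(t_\delta)\to c_1,\qquad \varepsilon A(t_1)\to c_1-c_2. \tag{4.1}
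$$

It also shows that $\int|f'(v)|\,dt$ has a positive lower bound $c(\eta)$ over all subintervals of a given length $\eta>0$, for small $\varepsilon$. Therefore, for $r$ between $t_\delta$ and $t$,

$$
e^{A(t)-A(r)}\le1,\qquad\text{and}\qquad e^{A(t)-A(r)}\le e^{-c(\eta)/\varepsilon}\ \text{ if }|t-r|\ge\eta. \tag{4.2}
$$

The next proposition is the central step. In it, $o(1)\,dz$ denotes a linear form in $(dp_0,dv_0,dt_0)$ whose coefficients tend to zero.

**Proposition 4.4.** *Along a sequence of either type, the end point $(p_1,t_1)$ is locally a $C^1$ function of $z$, and its differential satisfies*

$$
dp_1=dp_0+o(1)\,dz+o(1)\,dt_1, \tag{4.3}
$$

$$
-\sigma\,dt_1=dp_0+o(1)\,dz, \tag{4.4}
$$

$$
dp_1\wedge dt_1=\mathcal O\big(e^{-A(t_1)}\big). \tag{4.5}
$$

*Here $\sigma>0$ is a number with $\varepsilon\log\sigma\to-c_2$ for the canard type, and $\sigma\to\cos t_*$ for the jump type.*

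*Proof.* The exit is transversal, since $q(t_1)\to\bar\xi(\bar t_1)-\mu_d>0$. This gives the differentiability. Let $P(t)$ and $W(t)$ be the differentials of $p(t)$ and $\varepsilon v(t)$ with respect to $z$, at fixed $t$. They solve the variational equation

$$
P'=-\gamma^2W,\qquad W'=P-A'W, \tag{4.6}
$$

and their end values are

$$
\begin{aligned}
P(t_0)&=dp_0+\varepsilon\gamma^2v_0\,dt_0, &\qquad W(t_0)&=\varepsilon\,dv_0-q(t_0)\,dt_0,\\
P(t_1)&=dp_1+\varepsilon\gamma^2\,dt_1, & W(t_1)&=-q(t_1)\,dt_1 .
\end{aligned} \tag{4.7}
$$

By Liouville's formula $e^AP\wedge W$ is constant, which proves (4.5).

Let $k$ solve the Riccati equation

$$
k'=\gamma^2+k^2+A'k,\qquad k(t_\delta)=0,
$$

that is,

$$
k(t)=\int_{t_\delta}^te^{A(t)-A(r)}\big(\gamma^2+k(r)^2\big)\,dr .
$$

On either side of $t_\delta$, as long as $|k|\le1$, estimate (4.2) gives $|k|\le(\gamma^2+1)(\eta+o(1))$ for every $\eta>0$. Hence $k$ exists on all of $[t_0,t_1]$ and tends to zero uniformly. The same then holds for $K(t):=\int_{t_0}^tk\,dr$.

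With $N:=P+kW$, system (4.6) becomes triangular:

$$
N'=kN,\qquad W'=N-(A'+k)W .
$$

Integrating, and writing $J:=\int_{t_0}^{t_1}e^{A+2K}dt$, one obtains

$$
N(t_1)=e^{K(t_1)}N(t_0),\qquad e^{A(t_1)+K(t_1)}\,W(t_1)=W(t_0)+J\,N(t_0). \tag{4.8}
$$

By (4.7), $N(t_0)=dp_0+o(1)\,dz$ and $N(t_1)=dp_1+o(1)\,dt_1$. The first identity in (4.8) is therefore (4.3).

Since $A$ is maximal at $t_\delta$ and $A'=\mathcal O(1/\varepsilon)$, there are constants $c,C>0$ with

$$
c\,\varepsilon\,e^{A(t_\delta)}\le J\le C\,e^{A(t_\delta)}. \tag{4.9}
$$

In particular $J\to\infty$. Dividing the second identity in (4.8) by $J$ gives (4.4), with

$$
\sigma:=q(t_1)\,e^{A(t_1)+K(t_1)}/J .
$$

The limit $\varepsilon\log\sigma\to-c_2$ follows from (4.1) and (4.9).

For the jump type, the identity $(e^Aq)'=e^A\xi'$ gives

$$
\sigma=(1+o(1))\,\frac{q(t_0)+\int_{t_0}^{t_1}e^A\xi'\,dt}{\int_{t_0}^{t_1}e^A\,dt}.
$$

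By (4.2) with $r=t_\delta$ and by (4.9), the normalized weight $e^A$ concentrates at $t_*$. Hence $\sigma\to\cos t_*$. ∎

## 5. Slip-stick periodic orbits

Given a smooth return mechanism, define the Poincaré map $\Pi(p,s)=(p_1,t_1)$ by following the solution from $R_\varepsilon(p,s)$ until it first meets $\Sigma_{\rm out}$. A fixed point of $\Pi$ gives a periodic orbit of (2.1), whose full return map is $\Pi^m$. Here $m=1$ for even $n$. For odd $n$ the orbit is symmetric and $m=2$.

**Proposition 5.1 (main result).** *Let $R$ be a smooth return mechanism at $(p_*,s_*)\in L_{\rm out,0}$ that satisfies the transversality condition (3.2). There is a neighbourhood $B\subset\Sigma_{\rm out}$ of $(p_*,s_*)$, independent of $\varepsilon$, such that the following holds for $0<\varepsilon\ll1$.*

1. *The map $\Pi$ has exactly one fixed point in $B$. No other orbit of $\Pi$ stays in $B$ under all forward and backward iterates.*
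2. *The corresponding periodic orbit has a canard segment. As $\varepsilon\to0$, the fixed point tends to $(p_*,s_*)$, and $(p(t),v(t))\to(p_*,v_*(t))$ locally uniformly on $(t_{\rm in},s_*)$.*
3. *The orbit is a saddle. Its Floquet multipliers are $\{1,\lambda_1^m,\lambda_2^m\}$, where $\lambda_1,\lambda_2$ are real and*

$$
|\lambda_1|\le e^{-(c_1+o(1))/\varepsilon},\qquad |\lambda_2|=e^{(c_2+o(1))/\varepsilon},
$$

$$
c_1=\int_{t_{\rm in}}^{\pi/2}f'(v_*)\,dt>0,\qquad c_2=-\int_{\pi/2}^{s_*}f'(v_*)\,dt>0 .
$$

*Proof.* Fix $s_+\in I$ with $s_+>s_*$, and take $U$ from Lemma 4.1. Choose $M>0$ such that

$$
|\partial_p\rho|<\tfrac M2\,|\partial_s\rho| \tag{5.1}
$$

at $(p_*,s_*)$. Let $B=B_p\times B_s$ be the closed ball of radius $\beta$ around this point in the norm $\|(p,s)\|=\max(M|p|,|s|)$. For small $\beta$, inequality (5.1) holds on $B$, the image $R(B)$ lies in the interior of $U$, and $B_s\subset(\pi/2,s_+)$. By (5.1) and Taylor's formula, we may also assume that $\rho-p_*$ is positive on one of the edges $s=s_*\pm\beta$ and negative on the other.

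*Shooting.* By Lemma 4.1 the function $T\circ R_\varepsilon$ is continuous on $B$. It is less than $\pi/2$ on one of these edges and equals $s_+$ on the other. So for every $(p,t_1)\in B$ there is an $s$ in the interior of $B_s$ with

$$
T(R_\varepsilon(p,s))=t_1. \tag{5.2}
$$

Consider all passages that start in $R_\varepsilon(B)$ and end at a time $t_1\in B_s$. By Lemma 4.1 they satisfy $p_0\to p_*$ uniformly, and hence also $p_1\to p_*$. By compactness, every sequence of them with $\varepsilon\to0$ has a subsequence of canard type. Therefore (4.3) and (4.4) hold uniformly over these passages, with $\sigma=o(1)$. Substituting $z=R_\varepsilon(p,s)$, and using (4.4) to eliminate $dp_0$ from (4.3), gives

$$
-\sigma\,dt_1=(\partial_p\rho+o(1))\,dp+(\partial_s\rho+o(1))\,ds, \tag{5.3}
$$

$$
dp_1=o(1)\,dp+o(1)\,ds+o(1)\,dt_1. \tag{5.4}
$$

By (5.3), the derivative $\partial t_1/\partial s$ is nonzero and has the same sign at every solution $s$ of (5.2). The solution is thus unique, and it is a $C^1$ function of $(p,t_1)$.

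*Contraction.* Define $\Phi(p,t_1):=(p_1,s)$. Since $p_1\to p_*$, the map $\Phi$ sends $B$ into itself. For points of $B$,

$$
\Pi(p,s)=(p_1,t_1)\iff\Phi(p,t_1)=(p_1,s).
$$

In particular $\Pi$ and $\Phi$ have the same fixed points in $B$. Equations (5.3) and (5.4) give

$$
D\Phi=\begin{pmatrix}0&0\\-\partial_p\rho/\partial_s\rho&0\end{pmatrix}+o(1),
$$

so $\|D\Phi\|\le2/3$ by (5.1). Hence there is exactly one fixed point $(p_\varepsilon,s_\varepsilon)$.

If $(p^j,s^j)_{j\in\mathbb Z}$ is an orbit of $\Pi$ in $B$, then $\Phi(p^j,s^{j+1})=(p^{j+1},s^j)$ for all $j$. The number $d=\sup_j\|(p^j-p_\varepsilon,\,s^j-s_\varepsilon)\|$ therefore satisfies $d\le\frac23d$, so it is zero. This proves 1.

At the fixed point, $p_\varepsilon=p_1\to p_*$ and $\rho(p_\varepsilon,s_\varepsilon)=p_0+o(1)\to p_*$. Since $\rho(p_*,\cdot)$ is strictly monotone on $B_s$, it follows that $s_\varepsilon\to s_*$. Lemma 4.3 now proves 2.

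*Multipliers.* Regard $(p,s)$ as the independent variables again. By (5.3) and (5.4), $\partial t_1/\partial s=-(\partial_s\rho+o(1))/\sigma$ and $\partial p_1/\partial p=o(1/\sigma)$. Together with (4.5) and (4.1), this gives at the fixed point

$$
|\operatorname{tr}D\Pi|=\frac{|\partial_s\rho|+o(1)}{\sigma}=e^{(c_2+o(1))/\varepsilon},\qquad |\det D\Pi|\le e^{(c_2-c_1+o(1))/\varepsilon}.
$$

Thus $\det D\Pi/(\operatorname{tr}D\Pi)^2\to0$. The eigenvalues of $D\Pi$ are therefore real, with $\lambda_2=(1+o(1))\operatorname{tr}D\Pi$ and $\lambda_1=\det D\Pi/\lambda_2$. This proves 3. ∎

**Remark 5.2.** Each transversal intersection produces its own periodic orbit, so uniqueness refers to a given intersection. Suppose that $R$ is defined near a compact arc of $L_{\rm out,0}$ on which $\rho=p_*$ only at $s_*$. Any family of fixed points that approaches this arc, and whose passages tend to $\Upsilon^v$, has $\rho\to p_*$. It therefore enters $B$ and coincides with the family found above.

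### 5.1. Return mechanisms in the discontinuous system

The proof of the main result is complete. This subsection shows how its hypotheses follow from the discontinuous model.

Consider a solution of that model which starts to slip into $y<0$ at $(p_*,s_*)\in L_{\rm out,0}$. Suppose that it goes through finitely many slip and stick phases and ends by landing in the sticking region. Call it a *regular return* if

- every slip ends with $y'\ne0$ and $|\xi|\ne\mu_s$;
- every intermediate stick phase ends when $|\xi|$ first reaches $\mu_s$, and $\cos t\ne0$ at that time.

**Proposition 5.3.** *A regular return defines a smooth return mechanism $R$. The $p$- and $t$-components of $S^nR(p,s)$ are the position and the time of the final landing in the discontinuous model.*

*Proof.* Let $v_d\in(0,\delta)$ be given by $f(v_d)=\mu_d$. Cut the solutions of (2.2) at the planes $v=\pm1$ and, on landing, at $v=\pm v_d$. It suffices to show that each transition, in the coordinates $(p,t)$, converges in $C^1$ to its discontinuous counterpart. Up to the symmetry $S$ there are three kinds.

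*Slip.* For $y\le-\varepsilon$, system (2.1) does not depend on $\varepsilon$. The limiting slip leaves $y=0$ transversally, because it starts with $\xi>\mu_d$, and it returns transversally by assumption. By the implicit function theorem, the return map to $y=-\varepsilon$ is smooth in $(p,t,\varepsilon)$ up to $\varepsilon=0$.

*Crossing or landing.* At the end of this slip $\xi<\mu_d$. If $\xi<-\mu_s$, then $q<0$ for all $v\in[-1,1]$, and the solution crosses to $v=-1$. If $\xi>-\mu_s$, then $q<0$ for all $v\in[v_d,1]$, and the solution reaches $v=v_d$. In both cases the transition tends to the identity in $C^1$, by (3.1).

*Stick.* Suppose that the limiting phase ends at $t_*=t_*(p_0)$, where $p_0+\sin t_*=\mu_s$ and $\cos t_*>0$. As in Lemma 4.1, $v$ cannot reach $-\delta$, and it cannot reach $\delta$ while $\xi<\mu_s$. For any fixed $\eta>0$, the inequality $\varepsilon v'\ge\xi-\mu_s$ forces it to reach $1$ before $t_*+\eta$ when $\varepsilon$ is small. Every convergent sequence of initial points thus gives passages of jump type, with $(p_1,t_1)=(p_0,t_*)+o(1)$. Proposition 4.4 yields

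$$
dp_1=dp_0+o(1)\,dz,\qquad dt_1=-\frac{dp_0}{\cos t_*}+o(1)\,dz .
$$

In the limit this is the differential of $(p_0,t_0)\mapsto(p_0,t_*(p_0))$. By compactness the convergence is locally uniform. ∎

In [2] the transversality is checked numerically for $\mu_s=1.1$, $\mu_d=0.4$ and $\gamma\in\{5,15\}$. For these friction coefficients, the next statement covers every $\gamma\ge3$.

**Corollary 5.4.** *Suppose that $1<\mu_s\le1+\mu_d$, $\gamma\ge1$ and $\cos(\pi/\gamma)\ge\mu_s+\mu_d-1$. Then Proposition 5.1 applies with $n=1$. For small $\varepsilon$, system (2.1) therefore has a symmetric $2\pi$-periodic saddle orbit with two canard segments.*

*Proof.* Put $h:=\xi_*-\mu_d$. Then $h(t)\le\sin t$, and the right end of $I$ is the zero $s_d\in(\pi/2,\pi]$ of $h$. For $s\in[\pi/2,s_d)$, consider the slip that starts at $(p_*,s)$. Along it $u:=p_*-p$ solves $u''=\gamma^2(h-u)$ with $u(s)=u'(s)=0$. Hence

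$$
\begin{aligned}
u(t)&=\gamma\int_s^t\sin(\gamma(t-r))\,h(r)\,dr,\\
u'(t)&=\gamma h(s)\sin(\gamma(t-s))+\gamma\int_s^t\sin(\gamma(t-r))\cos r\,dr .
\end{aligned} \tag{5.5}
$$

The slip ends at the first zero $\tau>s$ of $u'$, and $u'>0$ on $(s,\tau)$. This time has three properties.

- $\tau<3\pi/2$. Otherwise $0\le u'(3\pi/2)<\gamma^2\int_s^{3\pi/2}\sin t\,dt=\gamma^2\cos s\le0$.
- $\tau<s+\pi/\gamma$. Otherwise $\cos r<0$ on $(s,s+\pi/\gamma]$, and (5.5) gives $u'(s+\pi/\gamma)<0$.
- $u''(\tau)<0$. Otherwise $u''(\tau)=0$ and $u'''(\tau)=\gamma^2\cos\tau<0$, so that $u'<0$ just before $\tau$.

The slip length $\Delta(s):=u(\tau)$ is therefore $C^1$. From (5.5), $u'(\tau)=0$ and the monotonicity of $h$ on $[s,\tau]$,

$$
\Delta'(s)=-\gamma h(s)\sin(\gamma(\tau-s))<0,\qquad 0<\Delta(s)\le2h(s).
$$

In particular $\Delta(s)\to0$ as $s\to s_d$. For $s=\pi/2$, the inequality $u''(\tau)<0$ gives

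$$
\Delta(\pi/2)>h(\tau)>p_*-\mu_d+\cos(\pi/\gamma)\ge2p_*>0 .
$$

So there is exactly one $s_*\in(\pi/2,s_d)$ with $\Delta(s_*)=2p_*$. This slip lands at $p=-p_*$, where $\xi=-p_*+\sin\tau\in(-\mu_s,\mu_d)$, and it is a regular return. Applying $S^{-1}$ gives $\rho(p_*,s)=\Delta(s)-p_*$ and $t_{\rm in}=\tau-\pi\in(-\pi/2,\pi/2)\subset I$. Thus (3.2) holds. ∎

## 6. Conclusions

The existence, uniqueness and saddle character of the canard cycles of [2] follow from shooting and from the linear relations (4.3)–(4.5). Relation (4.4) describes how the time of slip onset responds to the sticking position. Its coefficient $\sigma$ tends to $\cos t_*$ at an ordinary slip onset, and it is exponentially small after a canard. This smallness makes the map $\Phi$ a contraction, and it also produces the large Floquet multiplier, whose exponential rate is identified exactly.

The proof uses the structure of the oscillator, in which one slow variable is the time and the other is constant to leading order. It is not a treatment of general folded saddles. The frequency ratio $\gamma$ is fixed throughout. The regime $\gamma\sim\varepsilon^{-1/2}$, where the branch of periodic orbits folds, is a different limit, for which see [7].

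## References

[1] E. Benoît, J.-L. Callot, F. Diener and M. Diener, *Chasse au canard*, Collect. Math., 31–32 (1981), pp. 37–119.

[2] E. Bossolini, M. Brøns and K. U. Kristiansen, *Canards in stiction: on solutions of a friction oscillator by regularization*, SIAM J. Appl. Dyn. Syst., 16 (2017), pp. 2233–2258; arXiv:1703.08437.

[3] E. Bossolini, M. Brøns and K. U. Kristiansen, *A stiction oscillator with canards: on piecewise smooth nonuniqueness and its resolution by regularizing using geometric singular perturbation theory*, SIAM Rev., 62 (2020), pp. 869–897.

[4] K. W. Chang, *Singular perturbations of a general boundary value problem*, SIAM J. Math. Anal., 3 (1972), pp. 520–526.

[5] F. Dumortier and R. Roussarie, *Canard cycles and center manifolds*, Mem. Amer. Math. Soc., 121 (1996), no. 577.

[6] N. Fenichel, *Geometric singular perturbation theory for ordinary differential equations*, J. Differential Equations, 31 (1979), pp. 53–98.

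[7] K. U. Kristiansen, *A stiction oscillator under slowly varying forcing: uncovering small scale phenomena using blowup*, arXiv:2102.10658 (2021).

[8] K. U. Kristiansen, *The dud canard: existence of strong canard cycles in $\mathbb R^3$*, arXiv:2207.00875 (2022).

[9] A. Pokrovskii, D. Rachinskii, V. Sobolev and A. Zhezherun, *Topological degree in analysis of canard-type trajectories in 3-D systems*, arXiv:1004.3867 (2010).

[10] E. Rabinowicz, *The nature of the static and kinetic coefficients of friction*, J. Appl. Phys., 22 (1951), pp. 1373–1379.

[11] S. W. Shaw, *On the dynamic response of a system with dry friction*, J. Sound Vibration, 108 (1986), pp. 305–325.

[12] L. P. Shilnikov, *On a Poincaré–Birkhoff problem*, Math. USSR-Sb., 3 (1967), pp. 353–371.

[13] P. Szmolyan and M. Wechselberger, *Canards in $\mathbb R^3$*, J. Differential Equations, 177 (2001), pp. 419–453.

[14] P. Szmolyan and M. Wechselberger, *Relaxation oscillations in $\mathbb R^3$*, J. Differential Equations, 200 (2004), pp. 69–104.
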